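\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\partial}
\newcommand{\ip}[2]{\langle #1 \,|\, #2 \rangle}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\wh}{\widehat}
\newcommand{\WP}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
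\numberwithin{equation}{section}

\title[Bloch wavepackets by adiabatic transport]{Wavepackets in inhomogeneous periodic media: a short proof by adiabatic transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the semiclassical Schr\"odinger equation with a lattice potential of period $\epsilon$ and a smooth external potential. Watson, Lu and Weinstein proved that a wavepacket in a simple Bloch band, with its first correction included, approximates the solution to within $C\epsilon e^{ct}$. They deduced equations of motion for its position and quasi-momentum, which involve the Berry curvature and the envelope. We give short proofs of both theorems. One commutator shows that the envelope equations amount to Kato's adiabatic transport for the Bloch projector, evaluated at the momentum operator of the packet. The corrector from the ordinary adiabatic theorem then replaces the multiscale hierarchy, and the same transport law yields the Berry curvature. We use no pseudodifferential calculus, and the lattice potential need only be bounded.
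\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\subsection*{Notation and conventions}
\begin{itemize}
\item We set $h:=\epsilon^{1/2}\in(0,1]$ and $D:=-i\nabla_y$. Repeated indices $j,k,l$ are summed from $1$ to $d$. We abbreviate $\de_j\de_k$ to $\de_{jk}$, and $\alpha,\beta$ are multi-indices.
\item $\Lambda\subset\R^d$ is a lattice with period cell $\Omega$ and dual lattice $\Lambda^*$. The spaces $L^2_{per}$ and $H^2_{per}$ consist of $\Lambda$-periodic functions of $z$.
\item Inner products are antilinear in the first entry. They, and the norm $\|\cdot\|$, are those of $L^2$ over $\Omega$, $\R^d$ or $\R^d_y\times\Omega$, according to the variables present. Weighted norms are defined by
\[
\|F\|_N^2:=\sum_{|\alpha|+|\beta|\le N}\|y^\alpha D^\beta F\|^2 .
\]
\item $X=\cO(h^m)$ means that $|X|\le Ch^me^{ct}$, with $C,c>0$ independent of $h$ and $t$.
\end{itemize}

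\section{Introduction}

\noindent This paper concerns the equation
\begin{equation}\label{eq:schr}
i\epsilon\de_t\psi^\epsilon=H^\epsilon\psi^\epsilon,\qquad
H^\epsilon:=-\frac{\epsilon^2}{2}\Delta_x+V\Big(\frac{x}{\epsilon}\Big)+W(x),
\end{equation}
for $x\in\R^d$ and $t\ge0$. The potential $V$ is real, bounded and $\Lambda$-periodic, and $W$ is real and smooth. The equation describes an electron in a crystal, driven by a field that changes little over one cell.

Semiclassical wavepackets go back to Heller \cite{Heller} and Hagedorn \cite{Hag}, who treated $V=0$. Carles and Sparber \cite{CS} constructed them for \eqref{eq:schr} with error $C\epsilon^{1/2}e^{ct}$. Watson, Lu and Weinstein \cite{WLW} found the next term and lowered the error to $C\epsilon e^{ct}$. With that term they derived a closed `particle-field' system for the position, the quasi-momentum and the envelope. It contains the anomalous velocity of Karplus and Luttinger \cite{KL}.

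We reprove the two theorems of \cite{WLW}. The quasi-momentum of a packet centered at $p(t)$ is represented by the operator $p(t)+hD$. We evaluate the Bloch projector $\Pi$ and the reduced resolvent $R$ at this operator, by means of their Taylor polynomials, and call the results $\wh\Pi$ and $\wh R$. The profile $G$ of the packet then obeys a transport equation $\sL G=\sB G$ up to order $\epsilon$, and
\[
F=\wh\Pi G-\epsilon\,\wh R\,\sB G
\]
is the profile of a solution of \eqref{eq:schr} up to order $\epsilon^2$. The verification is the single display \eqref{eq:residual}.

\subsection{Statement of results}
For $\xi\in\R^d$ let $E_1(\xi)\le E_2(\xi)\le\cdots$ be the eigenvalues of
\[
H(\xi):=\tfrac12(\xi-i\nabla_z)^2+V(z)\quad\text{on } L^2_{per}.
\]
Fix $n$ and write $E:=E_n$. The following two hypotheses are those of \cite{WLW}.

\begin{assumption}[Gap along the trajectory]\label{as:gap}
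The system $\dot q=\nabla E(p)$, $\dot p=-\nabla W(q)$ with data $(q_0,p_0)$ has a smooth solution for $t\ge0$. There is $M>0$ such that $|E_m(p(t))-E(p(t))|\ge M$ for all $m\ne n$ and $t\ge0$.
\end{assumption}

\begin{assumption}\label{as:W}
The derivatives of $W$ of orders one to four are bounded.
\end{assumption}

Let $\chi(z;\xi)$ be a normalized eigenfunction for $E(\xi)$, smooth in $\xi$ near the path $p(t)$. Its Berry connection and curvature are the real functions
\[
\cA_j:=i\ip{\chi}{\de_j\chi},\qquad \cF_{jk}:=\de_j\cA_k-\de_k\cA_j .
\]
Derivatives of band quantities are always taken in $\xi$. In time-dependent formulas an omitted argument is $p(t)$ for band quantities and $q(t)$ for $W$.

\subsection{Dynamics of wavepackets}
The action and the Berry phase are
\[
S(t):=\int_0^t(p\cdot\nabla E-E-W)\,ds,\qquad \phi_B(t):=\int_0^t\dot p\cdot\cA\,ds .
\]
Define the following operators in the variable $y$:
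\begin{align*}
\sH&:=\tfrac12\de_{jk}E\,D_jD_k+\tfrac12\de_{jk}W\,y_jy_k,\\
\sC&:=\tfrac16\de_{jkl}E\,D_jD_kD_l+\tfrac16\de_{jkl}W\,y_jy_ky_l,\\
\sI&:=\sC+\de_jW\,\de_k\cA_j\,D_k+\de_{jk}W\,\cA_j\,y_k .
\end{align*}
Given $a_0,b_0\in\mathcal S(\R^d)$, let $a,b$ be the Schwartz-valued solutions of
\begin{equation}\label{eq:env}
i\de_ta=\sH a,\qquad i\de_tb=\sH b+\sI a,\qquad (a,b)|_{t=0}=(a_0,b_0).
\end{equation}
Their construction is recalled in Appendix \ref{app:growth}. Put $G:=G_0+hG_1$, where
\begin{equation}\label{eq:G}
G_0:=e^{i\phi_B}a\,\chi,\qquad G_1:=e^{i\phi_B}\big((D_ja)\,\de_j\chi+b\,\chi\big).
\end{equation}
A function $F(y,z,t)$, periodic in $z$, defines the wavepacket
\[
(\WP F)(x,t):=\epsilon^{-d/4}e^{i[S(t)+p(t)\cdot(x-q(t))]/\epsilon}\,
F\Big(\frac{x-q(t)}{h},\frac{x}{\epsilon},t\Big).
\]

\begin{theorem}[{\cite[Theorem 1.1]{WLW}}]\label{th:main}
Under Assumptions \ref{as:gap} and \ref{as:W}, let $\psi^\epsilon$ solve \eqref{eq:schr} with $\psi^\epsilon(0)=\WP G(0)$. There are $C,c>0$ such that
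\begin{equation}\label{eq:main}
\|\psi^\epsilon(t)-\WP G(t)\|\le C\epsilon e^{ct}\qquad\text{for all } t\ge0,\ 0<\epsilon\le1 .
\end{equation}
Hence, if $\tilde C<1/(2c)$, the error is $o(\epsilon^{1/2})$ uniformly for $0\le t\le\tilde C\ln(1/\epsilon)$.
\end{theorem}

\begin{remark}\label{rem:gauge}
In \cite{WLW}, $V$ is smooth. Also, $\chi$ is taken there to be smooth wherever the gap is at least $M$, and to satisfy $\chi(z;\xi+m)=e^{-im\cdot z}\chi(z;\xi)$ for $m\in\Lambda^*$, up to a constant phase. This convention makes $\cA$ periodic, so it implies that
\begin{equation}\label{eq:gauge}
\text{$\cA$ and $\nabla\cA$ are defined and bounded within a fixed distance of the path.}
\end{equation}
We use \eqref{eq:gauge} only in assertion (4) below, whose statement involves $\cA$ off the path.
\end{remark}

\subsection{Dynamics of observables}
The center of mass and the average quasi-momentum of the packet are
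\begin{equation}\label{eq:obs}
\cQ:=q+h\,\frac{\ip{\WP G}{\WP(yG)}}{\|\WP G\|^2},\qquad
\cP:=p+h\,\frac{\re\ip{\WP G}{\WP(DG)}}{\|\WP G\|^2}.
\end{equation}
Write $\sH[Q,P]$ for $\sH$ with its coefficients evaluated at $(Q,P)$, and let
\begin{equation}\label{eq:aeps}
i\de_ta^\epsilon=\sH[\cQ,\cP]\,a^\epsilon,\qquad a^\epsilon(0)=a_0 .
\end{equation}
As in \cite{WLW}, we state the result for a normalized, centered envelope:
\begin{equation}\label{eq:centered}
\|a_0\|=1,\qquad \ip{a_0}{ya_0}=\ip{a_0}{Da_0}=0 .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.2]{WLW}}]\label{th:obs}
Under Assumptions \ref{as:gap}, \ref{as:W} and \eqref{eq:centered}, there is $\tilde C'>0$ such that the following hold for small $\epsilon$, uniformly for $0\le t\le\tilde C'\ln(1/\epsilon)$.
\begin{enumerate}
\item The observables have the expansions
\begin{align*}
\cQ&=q+2\epsilon\re\ip{a}{yb}+\epsilon\cA(p)+o(\epsilon),\\
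\cP&=p+2\epsilon\re\ip{a}{Db}+o(\epsilon).
\end{align*}
\item They obey the equations of motion
\begin{equation}\label{eq:eom}
\begin{split}
\dot\cQ_j&=\de_jE(\cP)-\epsilon\dot\cP_k\cF_{jk}(\cP)
+\frac\epsilon2\de_{jkl}E(\cP)\ip{D_ka^\epsilon}{D_la^\epsilon}+o(\epsilon),\\
\dot\cP_j&=-\de_jW(\cQ)-\frac\epsilon2\de_{jkl}W(\cQ)\ip{y_ka^\epsilon}{y_la^\epsilon}+o(\epsilon).
\end{split}
\end{equation}
\item Without the remainders, \eqref{eq:eom} and \eqref{eq:aeps} are a closed system for $(\cQ,\cP,a^\epsilon)$.
\item With the phase convention \eqref{eq:gauge}, put $\sQ:=\cQ-\epsilon\cA(\cP)$ and $\sP:=\cP$. Let $i\de_t\fa=\sH[\sQ,\sP]\fa$ with $\fa(0)=a_0$. Then
\begin{equation}\label{eq:ham}
\dot\sQ=\nabla_{\sP}\mathcal H^\epsilon+o(\epsilon),\qquad
\dot\sP=-\nabla_{\sQ}\mathcal H^\epsilon+o(\epsilon),\qquad
i\epsilon\de_t\fa=\frac{\delta\mathcal H^\epsilon}{\delta\bar\fa},
\end{equation}
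where
\[
\mathcal H^\epsilon:=E(\sP)+W(\sQ)+\epsilon\nabla W(\sQ)\cdot\cA(\sP)+\epsilon\ip{\fa}{\sH[\sQ,\sP]\fa}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Two details differ from the wording in \cite{WLW}. We take a real part in \eqref{eq:obs} so that $E(\cP)$ is defined; by Lemma \ref{lem:avg} the discarded imaginary part is $\cO(h^N)$ for every $N$. We also supply the factor $\epsilon$ in the last equation of \eqref{eq:ham}. It is required because the field term of $\mathcal H^\epsilon$ carries that factor.
\end{remark}

\begin{remark}
Formulas \eqref{eq:static} and \eqref{eq:cov} below do not use the centering of $a_0$. For a general normalized envelope they give the expansions, and \eqref{eq:eom} with covariances in place of second moments, as in \cite[Section 4]{WLW}.
\end{remark}

\subsection{Discussion of the proof, relation to previous work}
The proof in \cite{WLW} extends the multiscale method of \cite{CS}, which is also the method of \cite{WW}. It solves four cell problems in turn and differentiates the eigenvalue equation three times. The equation for $b$ emerges from the last solvability condition, after cancellations among resolvent terms \cite[Section 3.1, Appendices A--C]{WLW}. Elliptic estimates then bound the cell functions in $L^\infty_z$ \cite[Appendix D]{WLW}.

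Here there is no hierarchy. We compute one commutator, to first order. Higher derivatives of the Bloch data enter only through the product rule, and we never need their values. All bounds are in $L^2_z$. The equations of motion follow from the transport law, without computing the evolution of the mixed moments of $a$ and $b$.

The ingredients have a history. Transport by the derivative of a projector, followed by a resolvent corrector, is Kato's proof of the adiabatic theorem \cite{Kato50}. Evaluating band data at an operator is basic to the space-adiabatic theory of Panati, Spohn and Teufel \cite{PST}, where the symbol $E+W+\epsilon\nabla W\cdot\cA$ appears. It is also used in the full dispersion models of Colin and Lannes \cite{CL}. Truncated Taylor series of Bloch waves occur in homogenization \cite{BG}. Fermanian Kammerer, Lasser and Robert \cite{FLR} describe wavepackets for matrix Hamiltonians by parallel transport and superadiabatic projectors. The arguments of \cite{PST,FLR} rest on Weyl calculus, and \cite{PST} assumes a gap over the whole Brillouin zone. In our proof, multiplication of polynomials takes the place of that calculus, and no cutoffs are needed.

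The moving frame \eqref{eq:frame} is that of \cite{CS}. Lemmas \ref{lem:growth} and \ref{lem:avg} are variants of standard estimates also used in \cite{CS,WLW}; we prove them in the appendices. A formal derivation of Berry curvature terms in the spirit of Ehrenfest's theorem is given in \cite{SI}. The change of variables in assertion (4) is due to E, Lu and Yang \cite{ELY}.

\section{Summary of the Floquet--Bloch theory used}\label{sec:bloch}

The operator $H(\xi)$ is self-adjoint with domain $H^2_{per}$ and compact resolvent, and its eigenvalues are continuous in $\xi$ \cite[Chapter VII]{Kato}. Consider the open set on which $E(\xi)$ is simple. There the eigenprojector and the reduced resolvent are
\[
\Pi=\frac1{2\pi i}\oint(\zeta-H)^{-1}d\zeta,\qquad
R=\frac1{2\pi i}\oint\frac{(H-\zeta)^{-1}}{\zeta-E}\,d\zeta,
\]
with a small circle around $E$ as contour. The map $H(\xi):H^2_{per}\to L^2_{per}$ is polynomial in $\xi$. Therefore $\Pi$, $E=\Tr H\Pi$ and $R$ are smooth, with $\Pi$ and $R$ viewed as operators $L^2_{per}\to H^2_{per}$. Setting $K:=H-E$, we have
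\begin{equation}\label{eq:KPR}
K\Pi=0,\qquad KR=1-\Pi .
\end{equation}
Differentiating $\Pi\chi=\chi$ gives
\begin{equation}\label{eq:sigma}
\sigma_j:=(\de_j\Pi)\chi=(1-\Pi)\de_j\chi=\de_j\chi+i\cA_j\chi .
\end{equation}
Since $\ip{\sigma_j}{\sigma_k}=\ip{\de_j\chi}{\de_k\chi}-\cA_j\cA_k$, it follows that
\begin{equation}\label{eq:curv}
\cF_{jk}=-2\im\ip{\sigma_j}{\sigma_k}=-2\im\Tr(\Pi\,\de_j\Pi\,\de_k\Pi).
\end{equation}

A shift of $\xi$ by $m\in\Lambda^*$ conjugates $H$, $\Pi$ and $R$ by the unitary $e^{-im\cdot z}$. So the set where the gap is at least $M$ is compact modulo $\Lambda^*$, and $E$ is simple on a closed $\delta$-neighborhood of it for some $\delta>0$. The quantities
\begin{equation}\label{eq:bounded}
\de^\alpha E,\quad \de^\alpha\cF,\quad \de^\alpha\Pi,\quad \de^\alpha R,\quad
(\de^\alpha K)(\de^\beta\Pi),\quad (\de^\alpha K)(\de^\beta R)
\end{equation}
have continuous periodic norms, the last four as operators on $L^2_{per}$. Each is therefore bounded within distance $\delta$ of the path $p(t)$. The velocities $\dot q$ and $\dot p$ are bounded too.

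\section{Proof of Theorem \ref{th:main} by adiabatic transport}

\subsection{Derivation of the asymptotic solution}
This subsection is algebraic. For polynomials in $h$ whose coefficients are functions or operators, $X\equiv Y \pmod{h^m}$ means that the coefficients of $1,h,\dots,h^{m-1}$ agree at every time.

Let $g(\xi)$ be smooth near the path, with scalar, vector or operator values. Its Taylor polynomial at $p(t)$, evaluated at $p(t)+hD$, is the differential operator
\[
\wh g:=\sum_{|\alpha|\le3}\frac{h^{|\alpha|}}{\alpha!}\,\de^\alpha g(p(t))\,D^\alpha .
\]
The $D_j$ commute with each other and with the coefficients. Leibniz's rule therefore gives
\begin{equation}\label{eq:product}
\wh f\,\wh g\equiv\wh{fg}\pmod{h^4}.
\end{equation}

\subsubsection{The moving frame}
By the chain rule and the equations for $q$, $p$ and $S$,
\begin{align*}
-i\epsilon\nabla_x\,\WP&=\WP\,(p+hD-i\nabla_z),\\
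-i\epsilon\de_t\,\WP&=\WP\,(-ih^2\de_t-E-h\nabla E\cdot D-W-h\nabla W\cdot y).
\end{align*}
As $H(\xi)$ is quadratic, the first line gives $H^\epsilon\WP=\WP\big(\wh H+W(q+hy)\big)$. Write $\wh H=\wh K+\wh E$ and expand $W(q+hy)$ to third order. The constant and linear terms of $\wh E+W(q+hy)$ cancel against the second line, leaving
\begin{equation}\label{eq:frame}
(H^\epsilon-i\epsilon\de_t)\WP=\WP\big(\wh K+h^2\sL+h^4r\big),\qquad
\sL:=-i\de_t+\sH+h\sC .
\end{equation}
The Taylor remainder $r=r(y,t,h)$ satisfies $|r|\le C|y|^4$ by Assumption \ref{as:W}.

\subsubsection{The transport law}
Put $w_j:=\de_jW+h\,\de_{jk}W\,y_k$ and $\sB:=i\,\wh{\de_j\Pi}\,w_j$.

\begin{lemma}\label{lem:transport}
Modulo $h^2$,
\[
\wh\Pi G\equiv G,\qquad \sL G\equiv\sB G,\qquad \wh\Pi\sL G\equiv0 .
\]
\end{lemma}

\begin{proof}
All congruences here are modulo $h^2$, so that $\wh g\equiv g+h\,\de_jg\,D_j$. From $\dot p=-\nabla W$ and $[\sH,D_j]=i\,\de_{jk}W\,y_k$ we get
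\[
[-i\de_t,\wh g\,]=i\,\de_jW\,\wh{\de_jg},\qquad
[\sH+h\sC,\wh g\,]\equiv ih\,\de_jg\,\de_{jk}W\,y_k .
\]
Their sum is
\begin{equation}\label{eq:comm}
[\sL,\wh g\,]\equiv i\,\wh{\de_jg}\,w_j .
\end{equation}

Let $u:=e^{i\phi_B}(a+hb)$. By \eqref{eq:G} we have $G\equiv\wh\chi u$, and the first claim follows from $\Pi\chi=\chi$ and \eqref{eq:product}. The definitions of $\phi_B$ and $\sI$ say that $\wh{\cA_j}w_j\equiv-\dot\phi_B+h(\sI-\sC)$. Hence, by \eqref{eq:env},
\[
(\sL+\wh{\cA_j}w_j)u\equiv e^{i\phi_B}(-i\de_t+\sH+h\sI)(a+hb)\equiv0 .
\]
Now \eqref{eq:comm}, \eqref{eq:product} and \eqref{eq:sigma} give
\begin{equation}\label{eq:LG}
\sL G\equiv\wh\chi\,\sL u+i\,\wh{\de_j\chi}\,w_ju
\equiv\big(i\,\wh{\de_j\chi}-\wh\chi\,\wh{\cA_j}\big)w_ju
\equiv i\,\wh{\sigma_j}\,w_ju .
\end{equation}
The second claim follows because $\sigma_j=(\de_j\Pi)\chi$ and $[w_j,\wh\chi\,]\equiv0$. The third follows because $\Pi\sigma_j=0$.
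\end{proof}

\subsubsection{Kato's corrector}
Define
\[
F:=\wh\Pi G-h^2\wh R\,\sB G .
\]
Then $F\equiv G\pmod{h^2}$. Using \eqref{eq:KPR}, \eqref{eq:product} and Lemma \ref{lem:transport}, we find
\begin{equation}\label{eq:residual}
\begin{split}
(\wh K+h^2\sL)F&=\wh K\wh\Pi G-h^2\wh K\wh R\,\sB G+h^2\sL F\\
&\equiv-h^2(1-\wh\Pi)\sL G+h^2\sL G=h^2\,\wh\Pi\sL G\equiv0\pmod{h^4}.
\end{split}
\end{equation}

\subsection{Proof of estimate (\ref{eq:main})}
It remains to bound the coefficients of these polynomials. A \emph{profile} is a finite sum of products $f(y,t)g(z,t)$, where $f$ and $g$ are smooth in $t$ with values in $\mathcal S(\R^d)$ and $L^2_{per}$ respectively. A profile $U$ independent of $h$ is \emph{tame} if $\|U\|_N=\cO(1)$ for every $N$. A polynomial in $h$ is tame if its coefficients are. The next two lemmas are proved in Appendices \ref{app:growth} and \ref{app:avg}.

\begin{lemma}[Growth]\label{lem:growth}
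Let $M_1(t),M_2(t)$ be real symmetric matrices and $B(t)$ operators on $L^2_{per}$, all bounded uniformly in $t$. Suppose that profiles $U,f$ satisfy
\[
i\de_tU=\big(\tfrac12D\cdot M_1D+\tfrac12y\cdot M_2y+B\big)U+f .
\]
Then $\|U(t)\|_N\le e^{c_Nt}\big(\|U(0)\|_N+\int_0^t\|f\|_N\,ds\big)$, where $c_N$ depends only on $N$, $d$ and the uniform bounds.
\end{lemma}

\begin{lemma}[Averaging]\label{lem:avg}
If $U,U'$ are tame, then for every $N$
\[
\ip{\WP U}{\WP U'}=|\Omega|^{-1}\ip{U}{U'}+\cO(h^N).
\]
In particular $\|\WP U\|=\cO(1)$. If $\de_tU$ and $\de_tU'$ are also tame, the time derivative of the remainder is $\cO(h^N)$.
\end{lemma}

Write $\sB=\sB_0+h\sB_1+\cdots$. The congruence $\sL G\equiv\sB G$ consists of the two equations
\[
i\de_tG_0=(\sH-\sB_0)G_0,\qquad
i\de_tG_1=(\sH-\sB_0)G_1+(\sC-\sB_1)G_0 .
\]
By \eqref{eq:bounded} and Assumption \ref{as:W}, the operators $\sH$, $\sC$, $\wh K\wh\Pi$ and $\wh K\wh R$ are polynomials in $h,y,D$ with coefficients bounded on $L^2_{per}$ uniformly in $t$. So are $\sB$, $\wh\Pi$, $\wh R$ and their first time derivatives. All of these therefore preserve tameness. Moreover $\sB_0=i\,\de_jW\,\de_j\Pi$ acts on $z$ alone.

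Lemma \ref{lem:growth} now shows that $G_0$ is tame, and then that $G_1$ is. By the two equations, $\de_tG$ is tame as well. Hence $F$ and $(\wh K+h^2\sL)F$ are tame. The polynomial $F-G$ is divisible by $h^2$, and $(\wh K+h^2\sL)F$ is divisible by $h^4$. Also $|\WP(rF)|\le C|\WP(|y|^4F)|$ pointwise. Thus \eqref{eq:frame} and Lemma \ref{lem:avg} give
\begin{equation}\label{eq:two}
\|\WP(F-G)\|=\cO(h^2),\qquad \|(H^\epsilon-i\epsilon\de_t)\WP F\|=\cO(h^4).
\end{equation}

A Schr\"odinger operator whose potential is locally bounded and at least $-C(1+|x|^2)$ is essentially self-adjoint on $C_c^\infty$ \cite[Theorem X.38 and its corollary]{RS}. This applies to $H^\epsilon$. The $z$-factors of $F$ lie in $H^2_{per}$, so $\WP F(t)$ lies in the domain of $H^\epsilon$. Duhamel's formula and \eqref{eq:two} give
\[
\|\psi^\epsilon(t)-\WP F(t)\|\le\|\WP(G-F)(0)\|
+\frac1{h^2}\int_0^t\|(H^\epsilon-i\epsilon\de_s)\WP F\|\,ds=\cO(h^2).
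\]
Together with the first bound in \eqref{eq:two}, this is \eqref{eq:main}. For $t\le\tilde C\ln(1/\epsilon)$ the error is at most $C\epsilon^{1-c\tilde C}$, which completes the proof of Theorem \ref{th:main}.\qed

\section{Proof of Theorem \ref{th:obs} on the observables}

Only finitely many $\cO$-bounds are used below. We choose $\tilde C'$ so small that $he^{ct}\to0$ uniformly on $[0,\tilde C'\ln(1/\epsilon)]$ for each rate $c$ that occurs. On this interval $\cO(h)$ terms tend to zero and $\cO(h^3)$ terms are $o(\epsilon)$.

For a polynomial $Z$ in $y$ and $D$, put $\av{Z}:=\ip{G}{ZG}/\|G\|^2$. Since $\|a\|=\|a_0\|=1$,
\begin{equation}\label{eq:lead}
\|G\|^2=1+\cO(h),\qquad \av Z=\ip{a}{Za}+\cO(h).
\end{equation}
Lemma \ref{lem:avg} gives
\begin{equation}\label{eq:QP}
\cQ=q+h\av y+\cO(h^3),\qquad \cP=p+h\av D+\cO(h^3),
\end{equation}
and the time derivatives of these remainders are also $\cO(h^3)$. For small $\epsilon$ we have $|\cP-p|\le\delta$, so the bounds on \eqref{eq:bounded} hold on the segment from $p$ to $\cP$.

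\subsection{Dynamics of the averages}
Let $Z$ be $1$, $y_j$ or $D_j$. Since $\de_tG=i\sL G-i(\sH+h\sC)G$,
\begin{equation}\label{eq:ehrenfest}
\frac{d}{dt}\ip{G}{ZG}=\ip{G}{i[\sH+h\sC,Z]G}+2\re\ip{ZG}{i\sL G}.
\end{equation}
The operator $\wh\Pi$ is symmetric. Modulo $h^2$, Lemma \ref{lem:transport} therefore gives
\[
\ip{ZG}{i\sL G}\equiv\ip{Z\wh\Pi G}{i\sL G}\equiv\ip{[Z,\wh\Pi]G}{i\sL G}.
\]
The commutator vanishes for $Z=1$ and $Z=D_j$, while $[y_j,\wh\Pi]G\equiv ih\,\sigma_ju$. So by \eqref{eq:LG} and \eqref{eq:curv},
\[
2\re\ip{y_jG}{i\sL G}\equiv2\re\big(ih\ip{\sigma_j}{\sigma_k}\big)\,\de_kW
=h\,\cF_{jk}\,\de_kW\pmod{h^2}.
\]
This is the anomalous velocity. As $G$ and $\sL G$ are tame, the omitted terms are $\cO(h^2)$. We conclude that $\frac{d}{dt}\|G\|^2=\cO(h^2)$ and
\begin{equation}\label{eq:moments}
\begin{split}
\frac{d}{dt}\av{y_j}&=\de_{jk}E\,\av{D_k}+\frac h2\de_{jkl}E\,\av{D_kD_l}
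+h\,\cF_{jk}\,\de_kW+\cO(h^2),\\
\frac{d}{dt}\av{D_j}&=-\de_{jk}W\,\av{y_k}-\frac h2\de_{jkl}W\,\av{y_ky_l}+\cO(h^2).
\end{split}
\end{equation}

\subsection{Asymptotic expansion; proof of assertion (1)}
For the same $Z$, insert \eqref{eq:G} and use $\ip{\chi}{\de_k\chi}=-i\cA_k$:
\begin{equation}\label{eq:static}
\ip{G}{ZG}=\ip{a}{Za}+h\big(2\re\ip{a}{Zb}-i\cA_k\ip{a}{[Z,D_k]a}\big)+\cO(h^2).
\end{equation}
The commutator term equals $\cA_j$ for $Z=y_j$ and vanishes otherwise. The whole coefficient of $h$ is $2\re\ip{G_0}{ZG_1}=\cO(1)$.

At $h=0$, identity \eqref{eq:ehrenfest} is a homogeneous linear system for $\ip{a}{ya}$ and $\ip{a}{Da}$. By \eqref{eq:centered} both vanish for all $t$. Dividing \eqref{eq:static} by $\|G\|^2$ and using \eqref{eq:QP} proves (1).

\subsection{Equations of motion; proof of assertions (2) and (3)}
Differentiate \eqref{eq:QP} and insert \eqref{eq:moments}. Comparison with the second-order Taylor expansions of $\de_jE(\cP)$ about $p$ and of $\de_jW(\cQ)$ about $q$ gives
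\begin{equation}\label{eq:cov}
\begin{split}
\dot\cQ_j&=\de_jE(\cP)+\frac\epsilon2\de_{jkl}E\,\big(\av{D_kD_l}-\av{D_k}\av{D_l}\big)
+\epsilon\,\cF_{jk}\,\de_kW+\cO(h^3),\\
\dot\cP_j&=-\de_jW(\cQ)-\frac\epsilon2\de_{jkl}W\,\big(\av{y_ky_l}-\av{y_k}\av{y_l}\big)+\cO(h^3).
\end{split}
\end{equation}
Any coefficient of $\epsilon$ here may be changed by $\cO(h)$. So we may replace $\de_kW$ by $-\dot\cP_k$, the arguments $(q,p)$ by $(\cQ,\cP)$, and, by \eqref{eq:lead}, $\av Z$ by $\ip{a}{Za}$. The products of first moments then vanish. Finally,
\[
i\de_t(a^\epsilon-a)=\sH[\cQ,\cP](a^\epsilon-a)+\big(\sH[\cQ,\cP]-\sH\big)a ,
\]
and the coefficients of $\sH[\cQ,\cP]-\sH$ are $\cO(h)$. Lemma \ref{lem:growth} gives $\|a\|_3=\cO(1)$ and then $\|a^\epsilon-a\|_1=\cO(h)$. We may thus replace $a$ by $a^\epsilon$, which proves (2). Assertion (3) is read off from \eqref{eq:eom} and \eqref{eq:aeps}.

\subsection{Hamiltonian structure; proof of assertion (4)}
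By \eqref{eq:gauge} we have $\sQ-\cQ=\cO(h^2)$. The preceding argument then lets us write $\sQ,\fa$ for $\cQ,a^\epsilon$ in the envelope terms of \eqref{eq:eom}. These terms become the $\sP$-gradient and minus the $\sQ$-gradient of $\epsilon\ip{\fa}{\sH[\sQ,\sP]\fa}$. In $\dot\sQ_j=\dot\cQ_j-\epsilon\dot\cP_k\,\de_k\cA_j(\cP)$ the geometric terms add up to
\[
-\epsilon\dot\cP_k\,(\cF_{jk}+\de_k\cA_j)(\cP)=\epsilon\,\de_kW(\sQ)\,\de_j\cA_k(\sP)+\cO(h^3).
\]
In the equation for $\dot\sP_j$ we have
\[
\de_jW(\cQ)=\de_jW(\sQ)+\epsilon\,\de_{jk}W(\sQ)\,\cA_k(\sP)+\cO(h^3).
\]
These are the first two equations of \eqref{eq:ham}. The third holds because $\delta\mathcal H^\epsilon/\delta\bar\fa=\epsilon\sH[\sQ,\sP]\fa$. Theorem \ref{th:obs} is proved.\qed

\appendix

\section{Proof of Lemma \ref{lem:growth}; existence of the envelopes}\label{app:growth}

Let $\sH_*:=\frac12D\cdot M_1D+\frac12y\cdot M_2y$, and let $Z=y^\alpha D^\beta$ with $|\alpha|+|\beta|\le N$. Then
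\[
i\de_t(ZU)=(\sH_*+B)ZU+[Z,\sH_*]U+Zf .
\]
A commutator of polynomials in $y,D$ lowers the total degree by two. So $[Z,\sH_*]$ has degree at most $N$, and its coefficients are bounded. Since $\sH_*$ is symmetric, pairing with $ZU$ and summing over $Z$ gives
\[
\frac{d}{dt}\|U\|_N^2\le2c_N\|U\|_N^2+2\|U\|_N\|f\|_N .
\]
Gronwall's inequality proves the lemma.\qed

\smallskip
For completeness we recall the classical solution of $i\de_tv=\sH_*v$ when $M_1,M_2$ are smooth and bounded. Solve
\[
\dot\Gamma=-\Gamma M_1\Gamma-M_2,\qquad \dot A=M_1\Gamma A,\qquad \dot\Theta=A^{-1}M_1(A^{-1})^{T},
\]
with $(\Gamma,A,\Theta)=(0,I,0)$ at time $s$. This is possible on $[s,s+\tau]$, with $\tau>0$ independent of $s$. Differentiation shows that
\[
v(y,t)=(\det A)^{-1/2}e^{iy\cdot\Gamma y/2}\big(e^{-iD\cdot\Theta D/2}v(\cdot,s)\big)(A^{-1}y)
\]
is a solution. Each factor is an automorphism of $\mathcal S(\R^d)$ which, like its inverse, is smooth in $t$. Iteration gives $a$, $a^\epsilon$ and $\fa$, and Duhamel's formula gives $b$. Uniqueness follows from the lemma.

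\section{Proof of Lemma \ref{lem:avg}}\label{app:avg}

We may assume that $U,U'$ do not depend on $h$. The function $f:=\overline UU'$ is a finite sum of products of a Schwartz function of $y$ and a periodic, locally integrable function of $z$. The Fourier series of the latter converges as a tempered distribution. Let $f_m(y,t):=|\Omega|^{-1}\int_\Omega fe^{-im\cdot z}dz$. The substitution $x=q+hy$ gives
\[
\ip{\WP U}{\WP U'}=\int f\Big(y,\frac yh+\frac{q}{h^2},t\Big)dy
=\sum_{m\in\Lambda^*}e^{im\cdot q/h^2}\int f_m(y,t)\,e^{im\cdot y/h}\,dy .
\]
The term $m=0$ is $|\Omega|^{-1}\ip{U}{U'}$. For $m\neq0$, integrate by parts $N$ times and apply the Cauchy--Schwarz inequality. This bounds the $m$th term by
\[
C_N(h/|m|)^N\|U\|_N\|U'\|_N .
\]
A time derivative either falls on $U$ or $U'$, or produces the factor $im\cdot\dot q/h^2$, of size at most $C|m|/h^2$. For $N\ge d+2$ both series converge, locally uniformly in $t$, and their sums over $m\ne0$ are $\cO(h^{N-2})$. Since $N$ is arbitrary, the lemma follows.\qed

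\end{document}
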